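# Optimal Layout Synthesis for Quantum Circuits in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimal Layout Synthesis fits a quantum circuit to the coupling graph of a processor with as few SWAP gates as possible. Shaik and van de Pol solved it by classical planning, and SAT and branch-and-bound solvers have since reached larger instances. The worst-case bounds available for exact methods remain factorial or worse, even on sparse hardware.

We give an exact planning model that generates SWAP gates on demand. Consider $n$ logical qubits, a platform with $m$ qubits and maximum degree $\Delta$, and an optimum of $k$ SWAPs. Up to polynomial factors, we find an optimal routing from a given initial mapping in time $(12\Delta-4)^k$, and an optimal layout of a connected circuit in time $(4\Delta)^{n+3k}$. Both algorithms use polynomial space. Under the Exponential Time Hypothesis, neither exponent can be made sublinear.

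We also show that Layout Synthesis is W[1]-hard in the number of physical qubits, even on planar platforms of degree 5. This answers an open question of Zhu et al.

## I. Introduction

Quantum algorithms are written as if any two qubits could interact. Superconducting processors couple each qubit to only a few others: at most three on a heavy-hex lattice, and at most four on a square lattice. A compiler must therefore choose a starting position for each logical qubit, and then move the qubits with SWAP gates. Each SWAP adds noise, so we want as few as possible.

We call the full task *Layout Synthesis*, and the task with prescribed starting positions *Routing*. Both are NP-hard. We ask how much an exact method can provably gain from the sparsity of the hardware. Throughout, $n$ and $m$ count logical and physical qubits, $g$ counts CNOT gates, $\Delta$ bounds the degree of the platform, and $k$ is the optimal number of SWAPs.

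*State-of-the-Art and Related Work.* Shaik and van de Pol [1] encoded Layout Synthesis as classical planning, and mapped 9-qubit circuits optimally onto 14 qubits. Their later SAT encoding [2] handles platforms with 127 qubits, and can be combined with subarchitectures [3]. Luteberget et al. [4] gave a branch-and-bound algorithm. The recent branch-and-bound solver POQitA [5] certifies more optima than the SAT approach on its benchmarks. The evidence for the scalability of these tools is experimental.

On the theoretical side, Zhu et al. [6] gave an exact algorithm with running time $(mg)^{O(n)}$. They proved W[1]-hardness in $n$, and asked whether the problem is fixed-parameter tractable in $m$. Ito et al. [7] proved that Routing on a path is NP-hard, and fixed-parameter tractable in $g$.

*Contribution.* We replace the unrestricted SWAP and mapping actions of [1] by actions with a provably small search space.

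1. Routing can be solved in time $(12\Delta-4)^k\cdot\mathrm{poly}$ (Theorem 1). The base is 32 on heavy-hex lattices and 44 on square lattices, for circuits and platforms of any size.
2. Layout Synthesis of connected circuits can be solved in time $(4\Delta)^{n+3k}\cdot\mathrm{poly}$ (Theorem 2). Ancillary qubits and all orders of independent gates are allowed.
3. Under the Exponential Time Hypothesis (ETH), the linear exponents are necessary (Theorem 3).
4. Both problems are W[1]-hard in $m$. Under ETH, they have no $f(m)\,g^{o(m)}$ algorithm (Theorem 4).

To our knowledge, the first two are the first bounds that are single-exponential in $k$ and in $n+k$, respectively, on platforms of bounded degree. The improvement concerns worst-case guarantees. We have not implemented the model, and make no claim about benchmark running times.

## II. Preliminaries

### A. Layout Synthesis for Quantum Circuits

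A platform is a connected undirected graph $G=(P,E)$ with $m$ vertices and degrees at most $\Delta$, where $\Delta\ge2$. Unary gates do not constrain the layout, so a circuit is a sequence of $g$ CNOT gates on a set $L$ of $n\le m$ qubits. The word *earliest* refers to this sequence. The dependency order $\prec$ is the transitive closure of "comes earlier and shares a qubit".

The *interaction graph* joins two logical qubits if they share a gate. We write $r$ for its number of components, and call the circuit *connected* if $r=1$. Qubits without CNOT gates can be discarded beforehand.

A *configuration* $(\mu,D)$ consists of an injective mapping $\mu:L\to P$ and the set $D$ of gates that are done. A gate is *ready* if it is undone and all its predecessors are done. It is *enabled* if it is ready and its qubits are adjacent under $\mu$. There are two kinds of operation:

- Executing an enabled gate adds it to $D$.
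- A swap on an edge exchanges the contents of its endpoints. An endpoint may be empty, that is, ancillary.

An operation *touches* the two physical qubits on which it is performed. A *schedule* is a sequence of operations after which all gates are done.

Routing asks for a schedule from a given $(\mu,\emptyset)$ with the fewest swaps. Layout Synthesis also minimizes over $\mu$. The decision versions ask whether a budget of $K$ swaps suffices. Serving the gates one at a time shows that $k\le gm$. We write $\mathrm{poly}$ for a polynomial in $m$ and $g$.

### B. Classical Planning

A planning task consists of an initial state, a goal, and deterministic actions with preconditions, effects and costs. A *run* is any sequence of actions that can be applied from the initial state. A *plan* is a run that reaches the goal.

We use PDDL with action costs, conditional effects and derived predicates. A derived predicate is defined by a formula over the current state. Our bounds count runs, so they hold for depth-first search without heuristics or duplicate detection.

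## III. Layout Synthesis as Demand-Driven Planning

We first model Routing, and then add the choice of the initial mapping.

### A. Request Based Model

Suppose a ready gate is not enabled. Then one of its two qubits must move, which leaves at most $2\Delta$ candidate swaps. However, it may be too early to perform any of them.

For example, take a path holding the qubits $a,b,d,e,f$ in this order, with an extra leaf next to $b$ holding $c$. Let the gates be $\gamma_1=(a,c)$, $\gamma_2=(d,f)$ and $\gamma_3=(b,d)$. Two swaps suffice: exchange $e$ and $f$, execute $\gamma_2$ and $\gamma_3$, exchange $a$ and $b$, and execute $\gamma_1$. Moving $a$ or $c$ first displaces $b$ and leads to three swaps.

We therefore separate *requesting* a swap from *performing* it. A request $(p,q)$ is a guess that the next operation on $p$ is a swap with $q$. While the request waits, we work only on what $q$ still needs.

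*States.* A state is a configuration together with a stack of requests $(p_1,q_1),\dots,(p_h,q_h)$, with the last one on top. The physical qubits $p_1,\dots,p_h$ are *locked*. A state is *quiet* if no gate is enabled. Initially the stack is empty. The goal is that all gates are done.

*Demand.* A state has at most one *focus gate*:

- If $h=0$, it is the earliest undone gate.
- If $h>0$ and $q_h$ holds a qubit with undone gates, let $\gamma$ be the earliest of them. The focus gate is the earliest undone gate $\beta$ with $\beta\preceq\gamma$.
- Otherwise there is none.

A focus gate is always ready. The *demand set* consists of the positions of the two qubits of the focus gate, if there is one, together with $q_h$ if $h>0$.

*Actions.*

- `apply_cnot` (cost 0) executes the earliest enabled gate.
- `request(p,q)` (cost 1) pushes $(p,q)$. It requires a quiet state, $p$ in the demand set, $\{p,q\}\in E$, and neither endpoint locked.
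- `swap` (cost 0) pops the top request and performs its swap. It requires a quiet state.

Listing 1 stores the stack as a linked list. A `cell` is a physical qubit or the constant `bottom`, and initially `(top bottom)` holds. The predicates `quiet` and `demand` are derived. Their definitions above are first-order formulas over the state and the static circuit, so the task has polynomial size.

*Listing 1: requesting and performing a swap.*
```
(:action request
 :parameters (?p ?q - pqubit ?t - cell)
 :precondition (and (quiet) (demand ?p) (connected ?p ?q)
   (top ?t) (not (locked ?p)) (not (locked ?q)))
 :effect (and (locked ?p) (pending ?p ?q ?t)
   (not (top ?t)) (top ?p) (increase (total-cost) 1)))

(:action swap
 :parameters (?p ?q - pqubit ?t - cell)
 :precondition (and (quiet) (top ?p) (pending ?p ?q ?t))
 :effect (and (not (locked ?p)) (not (pending ?p ?q ?t))
   (not (top ?p)) (top ?t)
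   (forall (?l - lqubit) (and
     (when (mapped ?l ?p) (and (not (mapped ?l ?p)) (mapped ?l ?q)))
     (when (mapped ?l ?q) (and (not (mapped ?l ?q)) (mapped ?l ?p)))))))
```

In the example, the focus gate is initially $\gamma_1$, and we request the swap of $a$ with $b$. The next gate of $b$ is $\gamma_3$, so the focus moves to its predecessor $\gamma_2$. We request and perform the swap of $f$ with $e$. After $\gamma_2$ and $\gamma_3$, we perform the waiting swap and execute $\gamma_1$.

### B. Integrating the Initial Mapping

In the Local Compact model of [1], a gate on two fresh qubits may be placed on any free edge. A circuit can have $n/2$ such gates. We make only one unrestricted choice per component, and reach all other positions by short walks.

*Skeleton.* Fix a spanning forest of the interaction graph. For each of its $n-r$ edges, choose one gate on that pair of qubits, called a *link gate*. The *skeleton* is the following graph:

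- Each qubit $l$ has a starting point $(l,0)$, and a point $(l,\gamma)$ for each link gate $\gamma$ on $l$.
- *Wire edges* join the points of each qubit into a path, beginning with $(l,0)$ and following the circuit order.
- A *link edge* joins the two points of each link gate.

There are $2(n-r)$ wire edges, $n-r$ link edges and at most $3n$ points. Contracting the wire paths gives back the spanning forest, so the skeleton is a forest with $r$ trees. Root each tree, and fix an order of the points in which parents precede children.

*Actions.* For a budget $K$, a counter starts at $2K$. The action `place` assigns a physical qubit to the next point in the order:

- A root may be placed anywhere.
- A point joined to its parent by a link edge is placed on a neighbor of the parent's position.
- For a point joined by a wire edge, a cursor starts at the parent's position. While the counter is positive, the action `step` may move the cursor along an edge of $G$ and decrement the counter. The point is placed at the cursor.

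Placing a starting point $(l,0)$ on $p$ requires that no other starting point is on $p$, and sets $\mu(l)=p$. The other points only guide the cursor and do not constrain the routing. These actions have cost 0. The actions of Section III-A become available once all points are placed.

## IV. Theoretical Evaluation

### A. Validation

Every plan yields an injective initial mapping and a schedule. Each swap performed was requested before, so the number of swaps is at most the cost of the plan. It remains to show that the optimum is not lost.

**Lemma 1.** *If there is a schedule from $(\mu,\emptyset)$ with $j$ swaps, then the request based model has a plan of cost at most $j$.*

*Proof.* We build the plan one action at a time. We maintain a schedule $S$ from the current configuration, with marked swaps $\sigma_1,\dots,\sigma_h$, such that:

1. $\sigma_i$ acts on $\{p_i,q_i\}$ and is the first operation of $S$ that touches $p_i$.
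2. $\sigma_{i+1}$ strictly precedes $\sigma_i$ in $S$.
3. The cost so far plus the number of unmarked swaps of $S$ equals $j$.

Initially, $S$ is the given schedule and nothing is marked. We use the following observation.

$(*)$ *In a quiet state, let $\beta$ be a ready gate with its qubits on $u$ and $u'$. Then the first operation of $S$ that touches $u$ or $u'$ is a swap, and it precedes $\beta$.*

Indeed, both qubits stay in place until such an operation occurs. So the operation exists and comes no later than $\beta$. If it were a gate, it would be the earliest undone gate of one of the two qubits, which is $\beta$. Then $u$ and $u'$ would be adjacent and $\beta$ would be enabled now, a contradiction.

Suppose that some gate is undone. One of four cases applies.

*Case 1: the state is not quiet.* Use `apply_cnot`, and delete the executed gate from $S$. Gates do not change the mapping, so all other operations remain applicable and touch the same physical qubits.

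*Case 2: the state is quiet and $h=0$.* Apply $(*)$ to the focus gate. This gives a swap on some $\{p,q\}$, with $p$ in the demand set, which is the first operation touching $p$. Use `request(p,q)` and mark this swap.

*Case 3: the state is quiet, $h>0$, and no operation before $\sigma_h$ touches $q_h$.* By (1), none touches $p_h$ either. So $\sigma_h$ commutes with all operations before it. Use `swap`, and delete $\sigma_h$ from $S$. Again all other operations remain applicable and touch the same physical qubits.

*Case 4: the state is quiet, $h>0$, and some operation before $\sigma_h$ touches $q_h$.* Let $o$ be the first such operation.

- If $o$ is a swap, put $\sigma=o$ and $p=q_h$.
- If $o$ is a gate, it is the earliest undone gate of the qubit now on $q_h$. The focus gate $\beta$ satisfies $\beta\preceq o$, so it occurs in $S$ no later than $o$. Let $\sigma$ be the swap that $(*)$ gives for $\beta$, and let $p$ be its endpoint in $\{u,u'\}$.

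Either way, $p$ is in the demand set, $\sigma$ is the first operation touching $p$, and $\sigma$ precedes $\sigma_h$. By (2), $\sigma$ precedes every marked swap. Hence it is unmarked, and by (1) it touches no locked qubit. Use `request(p,q)`, where $q$ is its other endpoint, and mark it as $\sigma_{h+1}$.

All cases preserve (1)–(3). Each deletes an operation or marks an unmarked swap, so the process stops. It can stop only when all gates are done, and by (3) the cost is then at most $j$. ∎

**Lemma 2.** *If there is a schedule from $(\mu,\emptyset)$ with at most $K$ swaps, then the placement actions with budget $K$ can produce $\mu$.*

*Proof.* Place $(l,0)$ on $\mu(l)$. Place $(l,\gamma)$ on the position of $l$ when the schedule executes $\gamma$. The ends of each link edge are then adjacent in $G$.

The ends of a wire edge of $l$ are joined by the walk that $l$ makes between the two corresponding moments. The cursor can follow this walk in either direction. Different wire edges of $l$ cover disjoint time intervals, and each swap moves at most two qubits. So the walks have total length at most $2K$. ∎

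### B. Upper Bounds

**Theorem 1.** *The request based model has at most $2(g+1)(12\Delta-4)^K$ runs of cost at most $K$. An optimal routing can be found in time $(12\Delta-4)^k\cdot\mathrm{poly}$ and polynomial space.*

*Proof.* At most $3\Delta-1$ requests are applicable in any state. The focus gate contributes at most $2\Delta$. The qubit $q_h$ contributes at most $\Delta-1$, because its neighbor $p_h$ is locked.

The action `apply_cnot` involves no choice, and the other actions need a quiet state. So a run is determined by its `request` and `swap` actions, together with the number of `apply_cnot` actions at its end. This number lies between 0 and $g$.

A run with $j$ requests has at most $j$ swaps. The number of ways to interleave them is at most
$$\sum_{i=0}^{j}\binom{i+j}{j}=\binom{2j+1}{j}\le4^j .$$
The number of runs is therefore at most
$$(g+1)\sum_{j=0}^{K}4^j(3\Delta-1)^j\le2(g+1)(12\Delta-4)^K .$$

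Enumerate these runs depth-first for $K=0,1,2,\dots$. By Section IV-A, the first plan appears at $K=k$. A run has length at most $g+2K$, and successors can be computed in polynomial time. ∎

**Theorem 2.** *The full model with budget $K$ has $O\big((n+g)\,m^r(4\Delta)^{n+3K}\big)$ runs of cost at most $K$. An optimal layout can be found in time $m^r(4\Delta)^{n+3k}\cdot\mathrm{poly}$ and polynomial space.*

*Proof.* We count complete placement sequences while ignoring the test that starting points are distinct. Every actual placement sequence is a prefix of one of these.

There are $m^r$ choices for the roots, and at most $\Delta^{n-r}$ for the link edges. The walk lengths are $2(n-r)$ nonnegative integers with sum at most $2K$. Given the lengths, there are at most $\Delta^{2K}$ choices for the steps. The total is at most
$$m^r\Delta^{n-r+2K}\binom{2(n-r)+2K}{2K}\le m^r(4\Delta)^n(4\Delta^2)^K .$$

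Each sequence has length at most $3n+2K$. By Theorem 1, it has at most $2(g+1)(12\Delta)^K$ continuations. The bound follows because $4\Delta^2\cdot12\Delta\le(4\Delta)^3$.

Search depth-first for $K=0,1,2,\dots$. By Lemmas 1 and 2, a plan of cost at most $K$ first appears at $K=k$. ∎

### C. Lower Bounds

We force mappings by repeating gates, a device used by Ito et al. [7]. Let $F$ be a connected graph on at least two logical qubits. A *tour* of $F$ is the sequence of gates along a closed walk that uses every edge twice. A *check* of $F$ consists of $K+1$ consecutive copies of one tour.

Consecutive gates of a check share a qubit, so they are executed in order. In a schedule with at most $K$ swaps, some copy is not interrupted by a swap. The mapping at that moment embeds $F$ in $G$.

**Lemma 3.** *Routing with budget $K$ reduces in polynomial time to Layout Synthesis with the same platform and budget, a connected circuit, and $n=m$.*

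*Proof.* Add logical qubits so that the given mapping $\mu$ becomes a bijection, and let $F=\mu^{-1}(G)$. Put a check of $F$, followed by one more copy of its tour, in front of the circuit. From $\mu$, this prefix needs no swaps.

Conversely, take a layout with at most $K$ swaps. At some moment during the check, the mapping embeds $F$ in $G$. It therefore equals $\varphi\circ\mu$ for an automorphism $\varphi$ of $G$. Every original gate depends on a gate of the extra tour, so none has been executed yet. Apply $\varphi^{-1}$ to the rest of the schedule and delete the prefix gates. This gives a routing from $\mu$. ∎

We first show that the exponents in Theorems 1 and 2 must be linear. ETH implies that, for some $\delta>0$, 3-colorability of $N$-vertex graphs of maximum degree 4 cannot be decided in time $2^{\delta N}N^{O(1)}$. This fact, and the idea of grouping vertices, can be found in [8].

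**Theorem 3.** *Assume ETH. There is an $\varepsilon>0$ such that, for every fixed $\Delta\ge14$, Routing cannot be decided in time $\Delta^{\varepsilon K}\cdot\mathrm{poly}$, and Layout Synthesis of connected circuits cannot be decided in time $2^{\varepsilon(n+K)}\cdot\mathrm{poly}$.*

*Proof.* Let $t=\lfloor\log_{14}\Delta\rfloor$, and let $H$ have $N$ vertices and maximum degree at most 4. We may assume that $H$ is connected and $N>t$. Split its vertices into $K=\lceil N/t\rceil$ nonempty groups of size at most $t$. Two groups are *joined* if an edge of $H$ runs between them.

Let $V_i$ be the set of proper 3-colorings of group $i$. Gadget $i$ of the platform consists of $V_i$ and two nonadjacent vertices $a_i,b_i$, each adjacent to all of $V_i$. For joined groups, connect two colorings if their union is proper. If some joined pair gets no edge, then $H$ is not 3-colorable. Otherwise the platform is connected, with degrees at most $2+4t\,3^t\le14^t\le\Delta$.

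Put a qubit $x_i$ on $a_i$ and a qubit $y_i$ on $b_i$. The circuit consists of all gates $(x_i,y_i)$, followed by $(x_i,x_j)$ for all joined pairs. Given a 3-coloring of $H$, move each $x_i$ onto the coloring of its group. After these $K$ swaps, all gates can be executed.

Conversely, the gate $(x_i,y_i)$ forces a swap touching $a_i$ or $b_i$, and such a swap lies inside gadget $i$. With budget $K$, there is thus one swap in each gadget and no other swap. So $x_i$ stays in its gadget and visits at most one vertex of $V_i$. Every group is joined to another, so the gates $(x_i,x_j)$ force these vertices to exist and to form a proper coloring of $H$.

Since $\Delta\le14^{2t}$, we have $\Delta^{\varepsilon K}\le\Delta^\varepsilon14^{2\varepsilon N}$. Choosing $14^{2\varepsilon}<2^\delta$ proves the first claim. For the second, take $t=1$ and apply Lemma 3. Then $n+K\le6N$, and $2^{6\varepsilon N}\le14^{2\varepsilon N}$. ∎

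Next we show that bounding the size of the platform cannot replace bounding $k$. We reduce from *Binary Supersequence*: given $w_1,\dots,w_s\in\{0,1\}^*$ and $T$ in unary, is there a word of length $T$ that contains every $w_i$ as a subsequence?

Pietrzak [9] proved that the supersequence problem over a fixed alphabet is W[1]-hard in $s$. We need the following explicit form, which is proved in the Appendix.

**Lemma 4.** *Deciding whether a graph has a clique of size $\kappa$ reduces in polynomial time to Binary Supersequence with $s=\kappa+3$.*

**Theorem 4.** *Routing and Layout Synthesis are W[1]-hard in $m$, even on planar platforms of maximum degree 5. Under ETH, neither can be decided in time $f(m)\,g^{o(m)}$ for any computable $f$.*

*Proof.* Take an instance of Binary Supersequence with $s\ge2$, and set $K=2sT$. We build a *clock* that uses the entire budget and chooses one bit per round. Each string gets a *reader*, which can advance only through the swaps of the clock.

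*Platform.* Start with a $3\times s$ grid. Its middle row is $C=(c_i)$, and its outer rows are $U^0=(u_i^0)$ and $U^1=(u_i^1)$. Attach one leaf to every grid vertex.

For each $j\in\{1,s\}$, add a *diamond*: four vertices $\alpha_j,\alpha_j',\beta_j,\beta_j'$ with all edges except $\beta_j\beta_j'$. Join $\alpha_j$ to $c_j$, and join $\beta_j$ to $u_j^0$ and $u_j^1$.

This graph has $m=6s+8$ vertices and maximum degree 5. It is planar, since the rest of each diamond can be drawn inside the cycle $\beta_ju_j^0c_ju_j^1$. Each of its triangles lies in a diamond.

*Initial mapping.* Put $x_i$ on $c_i$, and $z_i$ on the leaf of $c_i$. For $b\in\{0,1\}$, put $y_i^b$ on $u_i^b$, and $z_i^b$ on the leaf of $u_i^b$. Each diamond vertex holds a qubit of the same name.

*Circuit.* Let $F_{\rm in}$ consist of the two diamonds and the path $\alpha_1,x_1,\dots,x_s,\alpha_s$. Let $F_{\rm out}$ consist of the two diamonds and the path $\beta_1,x_1,\dots,x_s,\beta_s$.

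The clock is a check of $F_{\rm out}$ followed by a check of $F_{\rm in}$, repeated $T$ times. All tours start at $x_1$, so the clock gates are totally ordered.

Reader $i$ has two gates for each successive letter $b$ of $w_i$: a *read* $(y_i^b,z_i)$, followed by a *release* $(y_i^b,z_i^b)$.

*From a supersequence to a schedule.* A *round with bit $b$* swaps on all $s$ edges $\{c_i,u_i^b\}$, and then swaps on all of them again. It restores the initial mapping. Halfway through the round, $F_{\rm out}$ is embedded and reads of $b$ are possible. At its end, $F_{\rm in}$ is embedded and releases are possible. So one round per letter of a common supersequence gives a schedule with $K$ swaps.

*Embeddings.* We claim that every embedding of $F_{\rm in}$ puts all $x_i$ on $C$, and every embedding of $F_{\rm out}$ puts them all on $U^0$ or all on $U^1$.

A diamond consists of two triangles sharing an edge. So the two logical diamonds are mapped isomorphically onto the two physical ones. The vertices $\alpha'_j$ and $\beta'_j$ have no neighbors outside their diamond. Comparing degrees within a diamond, the ends of the path must lie on $\{\alpha_1,\alpha_s\}$ for $F_{\rm in}$, and on $\{\beta_1,\beta_s\}$ for $F_{\rm out}$.

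The $x_i$ then form a path of $s$ vertices between columns 1 and $s$ that avoids the diamonds. Every step must advance one column, so the path stays in one row. This proves the claim.

*From a schedule to a supersequence.* Take a schedule with at most $K$ swaps, and count the $x$-qubits on $C$. The count starts at $s$. By the claim, the $2T$ checks provide moments at which it is alternately $0$ and $s$. One swap changes it by at most one. So each of the $2T$ phases ending at these moments has exactly $s$ swaps, and there are no other swaps.

Moreover, every swap changes the count in the required direction. It therefore moves exactly one $x$-qubit, and each $x$-qubit moves exactly once per phase. The only edges between $C$ and $U^b$ are the edges $\{c_i,u_i^b\}$. By induction, the swaps form $T$ rounds, with some bits $b_1,\dots,b_T$.

The qubits on the leaves never move. So a read of $b$ needs $y_i^b$ on $c_i$, which happens only in a round with bit $b$, during one time interval. The reads of reader $i$ occur in order, since they share $z_i$. Two reads of $b$ cannot fall in the same round, because a release between them needs $y_i^b$ back on $u_i^b$. Hence $w_i$ is a subsequence of $b_1\cdots b_T$.

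*Parameters.* With Lemma 4, we have a polynomial reduction from Clique to Routing with $m=6\kappa+26$. Lemma 3 transfers it to Layout Synthesis of connected circuits. Clique is W[1]-hard in $\kappa$, and under ETH it has no $f(\kappa)N^{o(\kappa)}$ algorithm on $N$-vertex graphs [10]. Both claims follow. ∎

## V. Comparison with Related Work

### Comparison to Exact Solvers

Table I collects the worst-case bounds. Its second and third rows are our own direct counts for the strategies named there.

*Table I: running times up to polynomial factors. The last row assumes $\Delta\ge14$.*

| Method | Routing | Layout, connected circuit |
|---|---|---|
| Search over configurations [6] | $(mg)^{O(n)}$ | $(mg)^{O(n)}$ |
| Trying every swap at a mapped qubit | $(n\Delta)^k$ | $m^n(n\Delta)^k$ |
| The same, on connected subarchitectures | – | $((n+k)\Delta)^{O(n+k)}$ |
| **This paper** | $(12\Delta-4)^k$ | $(4\Delta)^{n+3k}$ |
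| Excluded by ETH | $\Delta^{\varepsilon k}$ | $2^{\varepsilon(n+k)}$ |

The methods of [1], [4], [5] consider swaps at all mapped qubits, and place a gate on two fresh qubits on any free edge. POQitA also orders consecutive disjoint swaps, but resets this restriction after each gate. Our model requests swaps at no more than three physical qubits per state.

The gap in state-space size occurs on simple inputs. Take a path platform with $m=n\ge4$, for even $n$. Let the circuit consist of all gates $(l_{2i-1},l_{2i})$, then all gates $(l_{2i},l_{2i+1})$, and finally $(l_1,l_3)$. The triangle on $l_1,l_2,l_3$ forces a swap, and one swap suffices. The Local Compact model of [1] reaches at least $(n/2)!\,2^{n/2}$ states without any swap, just by placing the first layer. By the count in Theorem 2, our entire search has $2^n\cdot\mathrm{poly}$ runs.

This comparison concerns search spaces before heuristic pruning. The constants in Theorem 2 are large, and a solver with strong lower bounds may well be faster at current circuit sizes.

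### Comparison to Complexity Results

Theorem 4 answers the question of Zhu et al. [6] negatively, unless FPT = W[1]. Under ETH, it also shows that the exponent of $g$ in their algorithm is optimal up to a constant factor.

For connected circuits, Theorem 2 gives fixed-parameter tractability in $(n,k,\Delta)$. None of the three parameters can be dropped, unless FPT = W[1]:

- Without $k$, Theorem 4 applies.
- Without $n$, the case $k=0$ contains Hamiltonian Path on graphs of degree 3.
- Without $\Delta$, the case $k=0$ contains Clique.

The last two observations are known; see [6]. For the related Token Swapping problem, Bonnet et al. [11] proved fixed-parameter tractability in the number of swaps on nowhere dense graph classes. That problem prescribes only the final positions, so it has no gates that tie together the timing of distant swaps.

### Comparison to Search Reduction Techniques

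Executing enabled gates at once is standard [5], [6]. Following a blocked action back to actions that can enable it is the idea behind stubborn sets [12], and stacks of postponed goals go back to STRIPS [13]. Our count of pushes and pops resembles the counting of tree-like walks [14]. The new ingredient for Routing is Lemma 1: any chain of gate dependencies can be followed without branching, so every remaining choice can be charged to a swap.

## VI. Conclusion

On hardware of bounded degree, optimal Routing is single-exponential in the number of SWAPs alone. Optimal Layout Synthesis of connected circuits is single-exponential in the number of logical qubits plus SWAPs. Under ETH, both exponents have the right order. It remains open whether the factor $m^r$ can be avoided for disconnected circuits, and how the model performs when combined with the pruning of existing solvers.

## Appendix: Proof of Lemma 4

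Let $H$ have vertices $1,\dots,N$, and let $2\le\kappa\le N$.

*From cliques to differences.* We use a standard Sidon numbering. Put $a_v=v+2Nv^2$ and $A=a_N$. The difference $a_v-a_u$ determines $v-u$ through its residue modulo $2N$, and then determines $v^2-u^2$. A nonzero difference therefore determines the ordered pair $(u,v)$.

For $1\le j\le\kappa$, let $Z_{0j}=\{a_1,\dots,a_N\}$. For $1\le i<j\le\kappa$, let
$$Z_{ij}=\{a_v-a_u : u,v\text{ adjacent in }H\}.$$
Call $d=(d_0,\dots,d_\kappa)\in\{0,\dots,A\}^{\kappa+1}$ *good* if $d_j-d_i\in Z_{ij}$ for all $i<j$.

A clique $v_1,\dots,v_\kappa$ gives the good vector $(0,a_{v_1},\dots,a_{v_\kappa})$. Conversely, a good vector has $d_j-d_0=a_{v_j}$ for some vertices $v_j$. Then $a_{v_j}-a_{v_i}\in Z_{ij}$, so $v_i$ and $v_j$ are adjacent. Thus a good vector exists if and only if $H$ has a $\kappa$-clique.

*From differences to unions.* Number the pairs $0\le i<j\le\kappa$ by $e=1,\dots,W$. Define sets $M_0,\dots,M_\kappa$ as follows. For the $e$-th pair $(i,j)$, put the elements of $4Ae+Z_{ij}$ into $M_i$, and put $4Ae$ into $M_j$. Let
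$$\Pi=4A(W+1),\qquad B=\sum_{i<j}|Z_{ij}|,\qquad M(d)=\bigcup_i\,(M_i+d_i).$$

After shifting, the contributions of pair $e$ lie in $[4Ae-A,\,4Ae+2A]$. These windows are disjoint and contained in $[1,\Pi-1]$. Window $e$ contains $|Z_{ij}|$ elements of $M(d)$ if $d_j-d_i\in Z_{ij}$, and one more otherwise. So $|M(d)|=B$ if $d$ is good, and $|M(d)|\ge B+1$ if it is not.

*From unions to strings.* For $M\subseteq[1,\Pi-1]$, obtain $\langle M\rangle$ from $1^\Pi$ by inserting a zero after the $t$-th one, for each $t\in M$. Let $R=(\kappa+1)A(B+1)+1$. The instance consists of the $\kappa+3$ strings
$$\langle M_0\rangle^R,\ \dots,\ \langle M_\kappa\rangle^R,\qquad 1^{R\Pi+A},\qquad 0^{RB},$$
with $T=R\Pi+A+RB$. Its size is polynomial in $N$.

Suppose $d$ is good. Then $\langle M(d)\rangle^R1^A$ has length $T$ and contains the last two strings. It also contains $\langle M_i\rangle^R$: send the $j$-th one to the $(j+d_i)$-th one, and note that $M_i+d_i\subseteq M(d)$ supplies the zeros.

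Conversely, let $X$ be a common supersequence of length $T$. It has exactly $R\Pi+A$ ones and $RB$ zeros. Fix an embedding of each $\langle M_i\rangle^R$ in $X$. Say that its $j$-th one goes to the $(j+d_i(j))$-th one of $X$, and put $d_i(0)=0$. Each function $d_i$ is nondecreasing, with values in $\{0,\dots,A\}$.

Call $c\in\{0,\dots,R-1\}$ *clean* if every $d_i$ is constant on $[c\Pi,(c+1)\Pi]$. The functions increase at most $(\kappa+1)A$ times in total, so at least $R-(\kappa+1)A$ indices are clean.

Let $c$ be clean, with constant values $d$. For every $t\in M(d)$, the word $X$ has a zero preceded by exactly $c\Pi+t$ ones. These zeros are distinct for distinct pairs $(c,t)$. If no good vector existed, $X$ would have at least
$$\big(R-(\kappa+1)A\big)(B+1)=RB+1$$
zeros, a contradiction. So $H$ has a $\kappa$-clique. ∎

## References

[1] I. Shaik and J. van de Pol, "Optimal layout synthesis for quantum circuits as classical planning," ICCAD 2023. arXiv:2304.12014.

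[2] I. Shaik and J. van de Pol, "Optimal layout synthesis for deep quantum circuits on NISQ processors with 100+ qubits," SAT 2024. arXiv:2403.11598.

[3] K. V. Milkevych, J. van de Pol and I. Shaik, "Practical subarchitectures for optimal quantum layout synthesis," arXiv:2507.12976, 2025.

[4] B. Luteberget, K. F. Pettersen, G. Sartor, F. G. Fuchs, D. Leib, T. Seidel and R. Heese, "An exact branch and bound algorithm for the generalized qubit mapping problem," arXiv:2508.21718, 2025.

[5] J.-P. Valois and N. Melab, "POQitA: A scalable parallel branch-and-bound for SWAP-optimal qubit mapping," arXiv:2612.15860, 2026.

[6] P. Zhu, S. Zheng, L. Wei, X. Cheng, Z. Guan and S. Feng, "The complexity of quantum circuit mapping with fixed parameters," arXiv:2207.08438, 2022.

[7] T. Ito, N. Kakimura, N. Kamiyama, Y. Kobayashi and Y. Okamoto, "Algorithmic theory of qubit routing," WADS 2023. arXiv:2305.02059.

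[8] M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki and A. Socała, "Tight lower bounds on graph embedding problems," J. ACM 64(3), 2017.

[9] K. Pietrzak, "On the parameterized complexity of the fixed alphabet shortest common supersequence and longest common subsequence problems," J. Comput. Syst. Sci. 67(4), 757–771, 2003.

[10] J. Chen, X. Huang, I. A. Kanj and G. Xia, "Strong computational lower bounds via parameterized complexity," J. Comput. Syst. Sci. 72(8), 2006.

[11] É. Bonnet, T. Miltzow and P. Rzążewski, "Complexity of token swapping and its variants," Algorithmica 80(9), 2018.

[12] A. Valmari, "Stubborn sets for reduced state space generation," Advances in Petri Nets 1990, LNCS 483.

[13] R. E. Fikes and N. J. Nilsson, "STRIPS: A new approach to the application of theorem proving to problem solving," Artificial Intelligence 2, 1971.

[14] C. D. Godsil, "Matchings and walks in graphs," J. Graph Theory 5(3), 1981.
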